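# An integral test for the existence of complete surfaces of constant affine Gaussian curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie and Seppi proved that every proper regular domain of a convex cone in $\mathbb R^3$ is foliated by complete surfaces of constant affine Gaussian curvature, provided the dual cone satisfies an exterior circle condition. We give an explicit necessary and sufficient condition for this conclusion, valid for every proper convex cone and every proper regular domain. It determines exactly the cones for which their theorem holds, and the optimal regularity of boundary data that gives existence for all cones. It also shows that existence can depend on the value of the curvature.

## 1. Introduction

### The problem

We use the terminology of [NS1]. Let $\mathcal C\subset\mathbb R^3$ be an open convex cone that is *proper*, meaning nonempty and containing no line. A half-space is *null* if it is a translate of a half-space supporting $\mathcal C$ along a ray. A *$\mathcal C$-regular domain* is the interior of an intersection of null half-spaces. A set *generates* the regular domain cut out by the null half-spaces containing it.

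An *affine $(\mathcal C,k)$-surface* is a smooth, locally strongly convex surface of constant affine Gaussian curvature $k>0$ whose affine normals lie on a complete hyperbolic affine sphere asymptotic to $\partial\mathcal C$. It is *complete* if it is the whole boundary of a convex domain. We ask which regular domains are generated by such surfaces.

Let $\Omega\subset\mathbb R^2$ be a bounded affine section of $-\mathcal C^*$. Proper $\mathcal C$-regular domains $\mathcal D$ correspond bijectively to *admissible* functions $\varphi:\partial\Omega\to\mathbb R\cup\{+\infty\}$. These are the lower semicontinuous functions that are convex on each segment of $\partial\Omega$ and for which
$$U=\operatorname{int}\operatorname{conv}\{\varphi<\infty\}\neq\emptyset .$$
Let $w=w_\Omega$ be the Cheng–Yau solution [CY], that is, the convex function with $\det D^2w=w^{-4}$ in $\Omega$ and $w=0$ on $\partial\Omega$. For each $\lambda>0$ there is a canonical convex solution $u_\lambda$ of
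$$\det D^2u=\lambda^2w^{-4}\ \text{ in }U,\qquad u|_{\partial\Omega}=\varphi .\tag{1}$$
The domain $\mathcal D$ is generated by a complete affine $(\mathcal C,\lambda^{-3})$-surface exactly when $u_\lambda$ has no subgradient at any point of $\partial\Omega$. Precise statements are recalled in §2.

### Previous results

Existence for every $k$ was known in the following cases.

* The domain $\Omega$ is smooth and strictly convex, and $\varphi$ is smooth (Li–Simon–Chen [LSC]).
* The domain $\Omega$ is a disk and $\varphi$ is any admissible function (Bonsante–Seppi–Smillie [BSS]).
* Every point of $\partial\Omega$ lies on the boundary of a disk containing $\Omega$, and $\varphi$ is any admissible function (Nie–Seppi [NS1, Theorems A, B, D]). This is the *exterior circle condition*.
* The data are invariant under a suitable affine deformation of a group dividing or quasi-dividing $\mathcal C$ (Labourie [La], Nie–Seppi [NS2]).

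Non-existence was known for certain triangular cones $\mathcal D$ when $\partial\Omega$ contains a segment [NS1, Proposition E]. The introduction of [NS1] asks for a solvability condition that covers Labourie's case.

Related work treats other powers of $w$ [NS3] and the equivariant Minkowski problem [Ab]. Recently, Nie [Ni] found sharp exponents for infinite slope at flat boundary pieces, for power-type right-hand sides and zero boundary values. To my knowledge, no necessary and sufficient condition was known, either for the cone or for the pair $(\mathcal C,\mathcal D)$.

### The test

At each $p\in\partial\Omega$ fix a *frame*. This consists of area-preserving affine coordinates $(\xi,t)$ and a number $T>0$ such that
$$p=(0,0),\qquad \Omega\subset\{t>0\},\qquad (0,2T)\in\Omega .$$
Our results hold for every choice of frames. Put $\ell(t)=\sup\{r:(r,t),(-r,t)\in\Omega\}$. For $0<t\le T$ and $s>0$ define
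$$a(t)=\Big(\frac{t}{\ell(t)^2}\Big)^{1/3},\qquad b(t)=\Big(\int_0^t a(r)^2\frac{dr}{r}\Big)^{1/2},\qquad I(s,t)=\min\Big\{\frac{s}{a(t)},\frac{s^2}{b(t)^2}\Big\}.$$

**Definition.** The function $\varphi$ is *steep at $p$* if $\varphi(p)<\infty$, $b(T)<\infty$, and there is an affine function $A$, with $A\le\varphi$ on $\partial\Omega$ and $A(p)=\varphi(p)$, such that
$$\sum_{s\in2^{\mathbb Z}}N(s)<\infty,\qquad N(s)=\sup_{q\in\partial\Omega,\ 0<\tau\le T}\frac{s|\xi(q)|+A(q)-\varphi(q)}{t(q)+\tau}\,e^{-I(s,\tau)} .\tag{2}$$

Taking $q=p$ shows that $N(s)\ge0$. The test involves only $\varphi$ and the shape of $\partial\Omega$.

**Theorem 1.** *Let $\mathcal C\subset\mathbb R^3$ be any proper convex cone, and let $\mathcal D$ be any proper $\mathcal C$-regular domain, with boundary function $\varphi$.*

1. *$\mathcal D$ is generated by a complete affine $(\mathcal C,k)$-surface for every $k>0$ if and only if no positive multiple of $\varphi$ is steep at any point. In that case the surfaces are unique, are asymptotic to $\partial\mathcal D$, and foliate $\mathcal D$, and $\log k$ is a convex function on $\mathcal D$.*
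2. *Such a surface exists for some $k>0$ if and only if some positive multiple of $\varphi$ is nowhere steep.*
3. *There is $k_*\in[0,\infty]$ such that the surface exists for $k<k_*$ and does not exist for $k>k_*$. With an absolute constant $C_*$ and the convention $\sup\emptyset=0$,*
$$\frac{\Lambda}{100}\le k_*^{-1/3}\le C_*\Lambda,\qquad \Lambda=\sup\{\kappa>0:\varphi/\kappa\text{ is steep at some point}\}.$$

This follows from a pointwise statement.

**Theorem 2.** *There is an absolute constant $C_*$ such that the following hold for every $\Omega$, every admissible $\varphi$, every $\lambda>0$ and every $p\in\partial\Omega$.*

*(a) If $\varphi/(100\lambda)$ is steep at $p$, then $u_\lambda$ has a subgradient at $p$.*

*(b) If $u_\lambda$ has a subgradient at $p$, then $C_*\varphi/\lambda$ is steep at $p$.*

The first consequence is the optimal form of the main theorem of [NS1].

**Corollary 3.** *Every proper $\mathcal C$-regular domain is generated by a complete affine $(\mathcal C,k)$-surface for every $k>0$ if and only if*
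$$\int_0^T t^{-1/3}\ell(t)^{-4/3}\,dt=\infty\qquad\text{at every }p\in\partial\Omega.\tag{3}$$
*If (3) fails, there is a triangular cone $\mathcal D$ for which the surface exists for no $k$.*

The exterior circle condition gives $\ell(t)=O(\sqrt t)$, and hence (3). For the boundary germ $t=\xi^2/\log^\gamma(1/|\xi|)$, the integral diverges exactly when $\gamma\le3/2$. In §5 we give a domain that satisfies (3) but violates the exterior circle condition at almost every boundary point.

**Corollary 4.** *Let $\omega$ be a continuous, strictly increasing, concave modulus of continuity.*

*If $\int_0^1\omega(r)^{-2}dr=\infty$, then the surfaces exist for all $k$, for every $\Omega$ and every admissible $\varphi$ that is the restriction of a $C^{1,\omega}$ function on $\mathbb R^2$. This includes $C^{1,1/2}$ data.*

*If the integral converges and $\partial\Omega$ contains a segment, there is such a $\varphi$ for which the surface exists for no $k$.*

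**Corollary 5.** *There is a cone $\mathcal C$, with $\Omega$ strictly convex and of class $C^2$, and a regular domain $\mathcal D$, with $\varphi$ Lipschitz, for which $0<k_*<\infty$.*

Thus the multiples of $\varphi$ in Theorem 1 are needed. When $0<k_*<\infty$, we determine $k_*$ only up to an absolute factor, and we do not decide existence at $k=k_*$.

The last consequence is a simple condition that covers Labourie's case. Write $\bar\varphi$ and $\hat\varphi$ for the convex and concave envelopes of $\varphi$.

**Corollary 6.** *If $\varphi$ is admissible and bounded, and $\hat\varphi-\bar\varphi\le K|w|$ in $\Omega$ for some constant $K$, then the surfaces exist for all $k$.*

**Origin of the method.** Near the $t$-axis, (1) is comparable to an equation whose right-hand side depends only on $t$. The classical partial Legendre transform makes such an equation linear. The function $I$ is the exponent in Bernstein's tail inequality for the associated diffusion, and (2) is an analogue of the Kolmogorov–Petrovskii test. This is only motivation: the proofs use the maximum principle. The logarithmic barriers of §4 are related to those in [NS1, §8.2].

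## 2. Preliminaries

Convex functions on $\overline\Omega$ are extended by $+\infty$ outside $\overline\Omega$. Constants implicit in $\lesssim$ and $\asymp$ may depend on the fixed data. The constants $C_0$, $C_1$ and $C_*$ are absolute.

We use the following results of [NS1], numbered as in arXiv:1903.08139. None of them requires a condition on $\partial\Omega$.

**(F1)** [Theorem A′(2)–(4), Remark 8.1, Lemmas 7.7 and 8.5.] For admissible $\varphi$ and $\lambda>0$, there is a unique lower semicontinuous convex function $u_\lambda=u_\lambda[\varphi]$ with $\operatorname{int}\{u_\lambda<\infty\}=U$ that solves (1) and has no subgradient at any point of $\partial U\cap\Omega$. It is smooth and strictly convex in $U$, it is nonincreasing in $\lambda$, and
$$\bar\varphi+\lambda w\le u_\lambda\le\bar\varphi\quad\text{on }\overline\Omega .$$

**(F2)** [Theorem 5.2, Corollary 7.5, §§5.3, 5.4 and 8.1.] The domain $\mathcal D$ is generated by a complete affine $(\mathcal C,\lambda^{-3})$-surface if and only if $u_\lambda$ has no subgradient at any point of $\partial\Omega$. The surface is then unique, is the graph of the Legendre transform of $u_\lambda$, and is asymptotic to $\partial\mathcal D$. If this holds for all $\lambda$, the surfaces foliate $\mathcal D$ and $\log k$ is convex.

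By uniqueness, $u_{\kappa\lambda}[\kappa\varphi+A]=\kappa u_\lambda[\varphi]+A$ for $\kappa>0$ and $A$ affine.

Fix $p$ and its frame, and set
$$F(t)=a(t)^2/t^2=(t\ell(t))^{-4/3},\qquad R=\max_{\overline\Omega}|\xi| .$$
The function $\ell$ is positive and concave on $(0,2T]$. Hence $\ell(t)/t$ is nonincreasing, and $\ell(r)\le2\ell(t)$ for $r\le t\le T$. It follows that
$$\Big(\frac r{4t}\Big)^{1/3}a(t)\le a(r)\le\Big(\frac tr\Big)^{1/3}a(t)\qquad(0<r\le t\le T).\tag{4}$$
Integrating the first inequality gives
$$a(t)\le2b(t),\qquad b(4t)\le3b(t)\ \text{ if }4t\le T.\tag{5}$$

Suppose that $b(T)<\infty$. Then, as $t\to0$,
$$a(t)\to0,\qquad \frac{\ell(t)}{\sqrt t}\to\infty,\qquad \frac{a(t)\ell(t)}{\sqrt t}=\Big(\frac{\ell(t)}{\sqrt t}\Big)^{1/3}\to\infty.\tag{6}$$
Moreover, for $\kappa\ge1$,
$$\kappa I(s,\tau)\le I(\kappa s,\tau)\le\kappa^2I(s,\tau),\qquad I(s,\tau)\ge\frac{s}{2b(\tau)}-1.\tag{7}$$

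**Lemma 7.** *For $(\xi,t)\in\overline\Omega$ with $0<t\le T$,*
$$|w(\xi,t)|\le\sqrt3\,\big[t(\ell(t)+|\xi|)\big]^{1/3}.$$
*If also $|\xi|\le\ell(t)/2$, then $w(\xi,t)^{-4}\le11F(t)$.*

*Proof.* If $W_1,W_2$ are negative smooth convex solutions of $\det D^2W=W^{-4}$, then $W_1-W_2$ has no negative interior minimum. Indeed, at such a point we would have both $W_1^{-4}\ge W_2^{-4}$ and $W_1<W_2<0$.

Fix $t_0\le T$ and put $\ell_0=\ell(t_0)$. After a reflection, $(-\ell_0,t_0)\in\partial\Omega$. A supporting line at this point gives an affine function $y=\xi+\ell_0+c(t-t_0)$ that is positive on $\Omega$. The function $W=-\sqrt3(ty)^{1/3}$ is a convex solution, and $W\le0$ on $\partial\Omega$. Hence $W\le w$. At $t=t_0$ this gives the first bound.

Next, $\Omega$ contains the open rhombus with vertices $(0,0)$, $(0,2t_0)$ and $(\pm\ell_0,t_0)$. It therefore contains the ellipse $\{Q<1\}$, where $Q=2\xi^2/\ell_0^2+2(t-t_0)^2/t_0^2$. The solution on this ellipse with zero boundary values is $W=-(t_0\ell_0/2)^{1/3}\sqrt{1-Q}$, so $w\le W$ there. For $t=t_0$ and $|\xi|\le\ell_0/2$ we get $w^{-4}\le4\cdot2^{4/3}F(t_0)\le11F(t_0)$. ∎

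## 3. Proof of Theorem 2(a)

After scaling and subtracting $A$, we may assume that $\lambda=1/100$ and that $\varphi$ is steep at $p$ with $A=0$. Write $u=u_\lambda$, $h=\bar\varphi\ge0$ and $\mathcal N=\sum_{\sigma\in2^{\mathbb Z}}N(\sigma)$.

We introduce a dual variable $s\in\mathbb R$ and bound $s\xi-u(\xi,t)$ by solutions $\Psi(s,t)$ of $\mathcal L\Psi=0$, where
$$\mathcal L=\partial_t^2+\varepsilon^2F(t)\,\partial_s^2,\qquad\varepsilon=1/24 .$$
Setting $s=0$ will then give a lower bound for $u$. Define the obstacle
$$O(\xi,t,s)=\max\{0,\ 2|s\xi|-h(\xi,t)\}.$$

### Step 1. Consequences of steepness

Let $\sigma\in2^{\mathbb Z}$ and $0<\tau\le T$. By (2), the affine functions $\pm\sigma\xi-N(\sigma)e^{I(\sigma,\tau)}(t+\tau)$ lie below $\varphi$, and hence below $h$. Therefore
$$\sigma|\xi|-h\le N(\sigma)e^{I(\sigma,\tau)}(t+\tau)\quad\text{on }\overline\Omega.\tag{8}$$

Put
$$\bar a(\tau)=\max_{0<r\le\tau}a(r),\qquad \bar I(\sigma,\tau)=\min\{\sigma/\bar a(\tau),\ \sigma^2/b(\tau)^2\}.$$
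Then (8) also holds with $\bar I$ in place of $I$. This is immediate if the second entry realizes the minimum. Otherwise, apply (8) at a point $\tau'\le\tau$ where $a(\tau')=\bar a(\tau)$. The function $\bar I(\sigma,\cdot)$ is continuous and nonincreasing, and it tends to $\infty$ at $0$.

We claim that there is $M\ge0$ such that
$$s\xi-u\le O+Mt\qquad\text{if }t=T,\ \text{ or if }\ 0<t\le T\text{ and }|\xi|\ge\ell(t)/2.\tag{9}$$
For $t=T$ this follows from $u\ge h+\lambda w$ and the boundedness of $w$.

If $|\xi|\ge\ell(t)/2$, Lemma 7 gives $|w|\le\sqrt3(3t|\xi|)^{1/3}\le4a(t)|\xi|$. Hence
$$s\xi-u\le(|s|+4\lambda a(t))|\xi|-h\le\max\{O,\ 8\lambda a(t)|\xi|-h\}.$$
Apply (8) with $\tau=t$ and a dyadic $\sigma\in[8\lambda a(t),16\lambda a(t)]$. Since $I(\sigma,t)\le1$, we obtain $8\lambda a(t)|\xi|-h\le6\mathcal Nt$. This proves (9).

### Step 2. A maximum principle

**Lemma 8.** *Let $0<\delta<r\le T$. Suppose that $\Psi\in C^2(\mathbb R\times[\delta,r])$ satisfies $\mathcal L\Psi=0$, that $\Psi\ge O+Mt$ for all $\xi$, and that $\Psi\ge\gamma s^2$ for some $\gamma>0$. If $s\xi-u\le\Psi$ for $t=\delta$ and for $t=r$, then this inequality holds for $\delta\le t\le r$.*

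*Proof.* Suppose not. The function $s\xi-u(\xi,t)-\Psi(s,t)$ is upper semicontinuous and tends uniformly to $-\infty$ as $|s|\to\infty$. It therefore attains a positive maximum at some $(\xi,t,s)$ with $\delta<t<r$.

By (9), $|\xi|<\ell(t)/2$, so $(\xi,t)\in\Omega$. At this point $u$ is touched from below by a $C^2$ function, so it has a subgradient. By (F1), $(\xi,t)\in U$.

The Hessian in the three variables is negative semidefinite at the maximum. Its $(\xi,s)$ and $(\xi,t)$ minors give
$$u_{\xi\xi}\Psi_{ss}\ge1,\qquad u_{\xi\xi}\Psi_{tt}\ge-\det D^2u .$$
By Lemma 7,
$$0=u_{\xi\xi}\,\mathcal L\Psi\ge\varepsilon^2F-\det D^2u\ge(\varepsilon^2-11\lambda^2)F>0,$$
a contradiction. ∎

### Step 3. Solutions of the linear equation

**Lemma 9.** *Let $0<\delta<\tau\le T$, and let $\nu\ge0$ satisfy $\nu\bar a(\tau)\le1/2$. Then $g''+\nu^2Fg=0$ has solutions $g^0,g^1$ on $[\delta,\tau]$ such that*
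$$1\le g^0(t)\le e^{2\nu^2b(\tau)^2},\qquad t\le g^1(t)\le t\,e^{2\nu^2b(\tau)^2}.$$

*Proof.* Solve the Riccati equations
$$t\zeta_0'=\zeta_0(1-\zeta_0)-\nu^2a^2,\quad\zeta_0(\tau)=0,$$
$$t\zeta_1'=\nu^2a^2-\zeta_1(1-\zeta_1),\quad\zeta_1(\delta)=0,$$
backward and forward respectively. Since $0\le\nu^2a^2\le1/4$, comparison with the constants $0$ and $1/2$ shows that both solutions exist on $[\delta,\tau]$ and take values in $[0,1/2]$. Integrating the equations gives
$$\frac12\int_\delta^\tau\zeta_i\frac{dt}t\le\int_\delta^\tau\zeta_i(1-\zeta_i)\frac{dt}t\le\nu^2b(\tau)^2 .$$
Take $g^0(t)=\exp\int_\delta^t\zeta_0\,dr/r$ and $g^1(t)=t\exp\int_t^\tau\zeta_1\,dr/r$. ∎

Fix $\delta\in(0,T)$ and $\sigma\in2^{\mathbb Z}$. For integers $j\ge j_0:=\lfloor\bar I(\sigma,T)\rfloor$, let
$$\tau_j=\tau_j(\sigma)=\max\{\tau\in(0,T]:\bar I(\sigma,\tau)\ge j\}.$$
Then $T=\tau_{j_0}>\tau_{j_0+1}>\cdots\to0$, and $\bar I(\sigma,\tau_{j+1})=j+1$.

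If $\tau_j>\delta$, Lemma 9 applies on $[\delta,\tau_j]$ with $\nu=j/(2\sigma)$, and $2\nu^2b(\tau_j)^2\le j/2$. Call the resulting solutions $g_j^0,g_j^1$, and set
$$H_j^i(s,t)=e^{-2j}\cosh(12js/\sigma)\,g_j^i(t)\qquad(i=0,1).$$
These functions are positive and satisfy $\mathcal LH_j^i=0$. The bounds in Lemma 9 give
$$H_j^1+\tau_{j+1}H_j^0\le2e^{j/2}H_j^1\qquad\text{if }t\ge\tau_{j+1},\tag{10}$$
$$H_j^1+\tau_{j+1}H_j^0\ge\tfrac12e^{j}(t+\tau_{j+1})\qquad\text{if }|s|\ge\sigma/4.\tag{11}$$

For $r\in(\delta,T]$, let $j$ be the index with $\tau_{j+1}<r\le\tau_j$. On $\mathbb R\times[\delta,r]$ define
$$\Psi_\sigma^r=\sum_{j_0\le n<j}2e^{n/2}H_n^1+H_j^1+\tau_{j+1}H_j^0 .$$
It has three properties.

**(i)** If $\sigma/4\le|s|\le\sigma/2$, then $O\le6N(\sigma)\Psi_\sigma^r$. Indeed, (8) with $\bar I$ and $\tau=\tau_{j+1}$ gives $O\le N(\sigma)e^{j+1}(t+\tau_{j+1})$, and (11) applies.

**(ii)** By (10), $\Psi_\sigma^r(0,r)\le\sum_{n\ge0}2e^{-n}r\le4r$.

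**(iii)** If $\tau_{j+1}\le r'<r$ and $r'>\delta$, then $\Psi_\sigma^r(\cdot,r')\le\Psi_\sigma^{r'}(\cdot,r')$. The two sides are equal if $r'>\tau_{j+1}$. If $r'=\tau_{j+1}$, use (10).

### Step 4. Iteration

Fix $t_0\in(0,T)$ and $\gamma>0$. By Lemma 7, we can choose $\delta\in(0,t_0)$ such that $|w|\le\gamma$ on $\overline\Omega\cap\{t=\delta\}$.

Choose a finite set $S\subset2^{\mathbb Z}$ such that every $s$ with $2R|s|>\gamma(1+s^2)$ satisfies $\sigma/4\le|s|\le\sigma/2$ for some $\sigma\in S$. Define
$$\Psi^r=Mt+\gamma\Big(2+s^2+2\varepsilon^2\int_0^T\min(t,t')F(t')\,dt'\Big)+6\sum_{\sigma\in S}N(\sigma)\Psi_\sigma^r .$$
The integral is at most $b(T)^2$, and its second derivative in $t$ is $-F$. Thus $\mathcal L\Psi^r=0$.

Since $O\le2R|s|$, property (i) gives $\Psi^r\ge O+Mt+\gamma$ for all $s$ and $\xi$. In particular, $s\xi-u\le\Psi^r$ at $t=\delta$, because $u\ge h-\gamma$ there.

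Let $T=r_0>r_1>\dots>r_L=t_0$ list $t_0$ together with all the numbers $\tau_j(\sigma)\in[t_0,T]$ with $\sigma\in S$. We claim that, for each $l$,
$$s\xi-u\le\Psi^{r_l}\qquad\text{for }\delta\le t\le r_l .$$
By Lemma 8, it suffices to check this at $t=r_l$. For $l=0$ it follows from (9). For $l\ge1$ it follows from the claim for $l-1$ and property (iii).

Now take $l=L$, $s=0$ and $t=t_0$. Property (ii) gives
$$-u(\xi,t_0)\le(M+24\mathcal N)t_0+\gamma\,(2+b(T)^2).$$
Letting $\gamma\to0$, we obtain $u\ge-(M+24\mathcal N)t$ for $0<t<T$. This also holds for $t\le0$, since $\varphi\ge0$. As $u(p)=0$ and $u$ is convex, $u$ has a subgradient at $p$. ∎

## 4. Proof of Theorem 2(b)

After scaling and subtracting a supporting affine function, we may assume that $\lambda=1$ and that $u=u_1$ satisfies $u\ge0$ and $u(p)=0$. By convexity,
$$\mu(t)=t^{-1}\min_\xi u(\xi,t)$$
is nondecreasing, and it is finite for small $t>0$. Subtracting $\mu(0+)\,t$ from $u$ preserves $u\ge0$, so we may also assume that $\mu(0+)=0$.

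### Step 1. Finiteness of $b(T)$

Choose a nondegenerate triangle $\{x't\le\xi\le x''t,\ 0\le t\le t_0\}$, with $t_0\le T$, whose two vertices other than $p$ lie in $U$. On it, $0\le u\lesssim t$.

Let $\Delta'$ be the part where $0<t<t_0/2$ and $\xi/t$ lies in the middle third of $[x',x'']$. Points of $\Delta'$ are at distance $\gtrsim t$ from the boundary of the triangle. By convexity, $Du$ is bounded on $\Delta'$. Hence
$$\int_{\Delta'}w^{-4}=|Du(\Delta')|<\infty .$$
On $\Delta'$ we have $|\xi|\lesssim t\lesssim\ell(t)$, so $w^{-4}\gtrsim F(t)$ by Lemma 7. Thus $b(T)^2=\int_0^TtF(t)\,dt<\infty$, and (6) and (7) are available.

### Step 2. Two barriers

**Lemma 10.** *There are an absolute constant $C_1$ and a number $\tau_*>0$, depending only on $\Omega$ and the frame, with the following property.*

*Let $0<\tau\le\tau_*$, and define $\tau'$ by $b(\tau')=b(\tau)/4$. Let $z=(xt_*,t_*)$, where $4\tau\le t_*\le T$ and $|x|t_*\le\ell(t_*)$. Put $\eta=\xi-xt$. Suppose that $v=u-ct$, for some constant $c$, satisfies*
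$$v(z)\le0,\qquad v\ge-d\,t\ \text{ for }\tau'\le t\le2\tau,$$
*where $0\le d\le1$. If $s\ge b(\tau)$, $q\in\overline\Omega$, $t(q)\le\tau$ and $v(q)\le s|\eta(q)|$, then*
$$s|\eta(q)|\le d\,\tau\,e^{C_1I(s,\tau)}.$$

*Proof.* By reflection we may assume that $\eta(q)>0$. We work in the area-preserving coordinates $(\eta,t)$. Put
$$X=\min\Big\{\frac{\eta(q)}{4\tau},\frac{\ell(2\tau)}{2\tau}\Big\},\qquad\Delta=\{0\le\eta\le Xt,\ 0\le t\le2\tau\}.$$
The point of the segment $[q,z]$ at height $2\tau$ has $\eta\ge\eta(q)/2$. Hence $\Delta\subset\operatorname{conv}\{p,z,q\}$. The inequality $v\le s\eta$ holds at $p$, $z$ and $q$, and therefore on $\Delta$.

In particular, $\operatorname{int}\Delta\subset U$. Also $v$ is continuous on $\Delta$, being a finite lower semicontinuous convex function on a simplex [Ro, Theorem 10.2]. Since $\ell(t)/t$ is nonincreasing, we have $|\xi|\le|x|t+Xt\le2\ell(t)$ on $\Delta$. Lemma 7 now gives
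$$\det D^2v\ge F(t)/40\quad\text{in }\operatorname{int}\Delta.\tag{12}$$

*First barrier.* Let $\theta=a(\tau)/60$ and $g(t)=X\tau\sin(\pi(t-\tau)/\tau)$. On
$$V=\{\tau<t<2\tau,\ 0<\eta<g(t)\}\subset\Delta$$
define
$$B=s\eta+\theta\eta\log\big(\eta/g(t)\big).$$
This function extends continuously to $\overline V$, with $B=s\eta$ on $\partial V$. By direct computation and (4),
$$\det D^2B=-\theta^2g''/g=\pi^2\theta^2/\tau^2<F(t)/40 .$$
At an interior maximum of $v-B$ we would have $0\le D^2v\le D^2B$, contradicting (12). Hence $v\le B$ in $V$.

Evaluate at $t=3\tau/2$ and $\eta=X\tau e^{-2s/\theta}$, where $B=-s\eta$. Since $v\ge-d\,t$ there,
$$sX\le\tfrac32\,d\,e^{120s/a(\tau)}.\tag{13}$$

*Second barrier.* For $0<y\le X$ let
$$\rho(y)=\sqrt{1+\log(X/y)},\qquad\alpha(y)=y(\rho(y)-1).$$
Then $\alpha(0+)=\alpha(X)=0$, and
$$\alpha''=-\frac1{2y\rho}\Big(1+\frac1{2\rho^2}\Big),\qquad\text{so}\qquad\alpha|\alpha''|\le1 .$$
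For $0\le t\le2\tau$ let
$$\beta(t)=\int_0^{2\tau}\min(t,r)\Big(1-\frac{\max(t,r)}{2\tau}\Big)a(r)^2\frac{dr}r .$$
Then $\beta''=-tF$ and $\beta(2\tau)=0$. By (5), $0\le\beta\le9b(\tau)^2t$. Restricting the integral to $[\tau',\tau]$ gives $\beta(\tau')\ge\tau'b(\tau)^2/3$.

The function
$$\tilde B=s\eta-\frac{\alpha(\eta/t)\,\beta(t)}{20\,b(\tau)}$$
is continuous on $\Delta$ and equals $s\eta$ on $\partial\Delta$. Suppose that $v-\tilde B$ has an interior maximum at $(\eta,t)$. The vectors $e_1=(1,0)$ and $e_2=(\eta/t,1)$ have determinant $1$, and $\eta/t$ is constant in the direction $e_2$. Therefore, at that point,
$$\det D^2v\le v_{e_1e_1}v_{e_2e_2}\le\tilde B_{e_1e_1}\tilde B_{e_2e_2}=\frac{\alpha|\alpha''|\,\beta|\beta''|}{400\,b(\tau)^2t^2}\le\frac{9F}{400}.$$
This contradicts (12). Hence $v\le\tilde B$ on $\Delta$.

Evaluate at $t=\tau'$ and $\eta=y\tau'$, where $y$ is chosen so that $\rho(y)=1+120s/b(\tau)$. This gives $-d\le sy-2sy$. Since $X=ye^{\rho^2-1}$ and $s\ge b(\tau)$,
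$$sX\le d\,e^{(121s/b(\tau))^2}.\tag{14}$$

*Conclusion.* Since $s\ge b(\tau)$, we have $I(s,\tau)\ge1/2$, so absolute factors can be absorbed into the exponential. Thus (13) and (14) give $sX\le d\,e^{C_0I(s,\tau)}$ with $C_0$ absolute. If $X=\eta(q)/(4\tau)$, we are done.

Otherwise $X=\ell(2\tau)/(2\tau)$. We have $\eta(q)\le2R$, and $s\ge a(2\tau)/6$ by (5). If $\tau_*$ is small enough, (6) gives
$$\frac{\eta(q)}{\tau X}\le\frac{4R}{\ell(2\tau)}\le\tau^{-1/2}\le\frac{a(2\tau)\ell(2\tau)}{12\tau}\le sX .$$
Hence $s\eta(q)/\tau\le(sX)^2\le d\,e^{2C_0I(s,\tau)}$, because $d\le1$. ∎

### Step 3. A telescoping sum

For large integers $m$, put $s_m=4^{-m}$ and define $t_m$ by $b(t_m)=s_m$. By (5), $t_{m-1}\ge4t_m$. Let $z_m=(x_mt_m,t_m)$ be a point where $u(\cdot,t_m)$ attains its minimum.

We first check that $|x_m|t_m\le\ell(t_m)$ for large $m$. Since $\mu(0+)=0$, there is a point $z=(xt_*,t_*)$ with $t_*>0$ and $u(z)\le t_*$. Sliding $z$ towards $p$ preserves this inequality. By (6), we may therefore assume that $t_*\le T$ and $|x|t_*\le\ell(t_*)$.

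For large $m$, apply Lemma 10 with $v=u-t$, $d=1$, $\tau=t_m$, $s=s_m$ and $q=z_m$. Here $v(z_m)\le0$ and $I(s_m,t_m)\le1$, so
$$|x_m-x|\le e^{C_1}/b(t_m)\le2e^{C_1}/a(t_m).$$
By (6), it follows that $|x_m|=o(\ell(t_m)/t_m)$, as required.

Consequently there is $m_0$ such that, for $m\ge m_0$ and $\tau\in[t_{m+1},t_m]$, Lemma 10 applies with
$$z=z_{m-1},\qquad v=u-\mu(t_{m-1})\,t,\qquad d=d_m:=\mu(t_{m-1})-\mu(t_{m+2}).\tag{15}$$
The lower bound on $v$ holds because $\tau'\ge t_{m+2}$ and $\mu$ is nondecreasing. The series $\sum d_m$ telescopes, so it converges.

Taking $q=z_m$, $\tau=t_m$ and $s=s_m$ gives $s_m|x_m-x_{m-1}|\le e^{C_1}d_m$. Hence
$$s_m|x_m|\le\tfrac14s_{m-1}|x_{m-1}|+e^{C_1}d_m ,$$
and so $\sum s_m|x_m|<\infty$. The numbers
$$E_m=e^{64C_1}\big(d_m+2s_m|x_{m-1}|\big)$$
are therefore summable.

### Step 4. Verification of the test

Let $m\ge m_0$, $\tau\in[t_{m+1},t_m]$ and $s>0$. We claim that every $q\in\partial\Omega$ with $\varphi(q)\le s|\xi(q)|$ satisfies
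$$Y:=\frac{|\xi(q)|}{t(q)+\tau}\le\frac{E_m}{s_m}\,e^{4C_1I(s,\tau)}.\tag{16}$$

Suppose first that $s\ge s_m$. The point $q'=\frac{\tau}{t(q)+\tau}\,q$ satisfies
$$t(q')\le\tau,\qquad|\xi(q')|=\tau Y,\qquad u(q')\le s|\xi(q')|.$$
If $Y>2|x_{m-1}|$, then, with the choices (15), we have $|\eta(q')|\ge|\xi(q')|/2$ and $v(q')\le2s|\eta(q')|$. Lemma 10, applied with $2s$, and (7) give $sY\le d_me^{4C_1I(s,\tau)}$. So in all cases
$$Y\le\big(2|x_{m-1}|+d_m/s_m\big)e^{4C_1I(s,\tau)}.$$
If $s<s_m$, apply this bound with $s_m$ in place of $s$, and use $I(s_m,\tau)\le16$. This proves (16).

Now put $C_*=4C_1+1$, and consider (2) for $C_*\varphi$ with $A=0$. Write a dyadic number $\sigma$ as $C_*s$. Only points with $\varphi(q)\le s|\xi(q)|$ contribute positively to $N(\sigma)$, and for them the numerator is at most $\sigma|\xi(q)|$.

By (16) and (7), the supremum over $\tau\in[t_{m+1},t_m]$ is at most
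$$C_*E_m\,\frac s{s_m}\,e^{1-s/(2s_m)} .$$
Its sum over all dyadic $\sigma$ is at most an absolute constant times $E_m$. The supremum over $\tau\in[t_{m_0},T]$ is at most $\sigma R\,t_{m_0}^{-1}e^{1-\sigma/(2b(T))}$, which is also summable over dyadic $\sigma$.

Since $\sum E_m<\infty$, we conclude that $\sum_\sigma N(\sigma)<\infty$. Thus $C_*\varphi$ is steep at $p$. ∎

## 5. Proofs of Theorem 1 and the corollaries

### Proof of Theorem 1

Parts 1 and 2 follow directly from Theorem 2 and (F2).

For part 3, suppose that $u_\lambda$ has a subgradient at $p\in\partial\Omega$ and that $\lambda'<\lambda$. Then $u_{\lambda'}\ge u_\lambda$, with equality at $p$, so $u_{\lambda'}$ also has a subgradient at $p$. Let $\lambda_*$ be the supremum of those $\lambda$ for which $u_\lambda$ has a subgradient somewhere on $\partial\Omega$, and put $k_*=\lambda_*^{-3}$. Theorem 2 gives $\Lambda/100\le\lambda_*\le C_*\Lambda$. ∎

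### Proof of Corollary 3

The integral in (3) is $b(T)^2$. If it diverges at every point, no function is steep anywhere, and Theorem 1 applies.

Suppose that it converges at $p$. Choose a nondegenerate triangle with vertices $p,q_1,q_2\in\partial\Omega$ and $t(q_i)>0$. Let $\varphi=0$ at the points of $\partial\Omega$ in this closed triangle, and $\varphi=+\infty$ elsewhere. This function is admissible, and the corresponding domain $\mathcal D$ is a triangular cone.

On the triangle, $|\xi|\le Kt$ for some $K$. With $A=-t$, (7) gives
$$N(s)\le(Ks-1)_+\,e^{1-s/(2b(T))},$$
which is summable over $2^{\mathbb Z}$. Every positive multiple of $\varphi$ equals $\varphi$, and so is steep at $p$. By Theorem 1, the surface exists for no $k$. ∎

**Example.** Let $g$ be the convex function on $[0,1]$ with $g(0)=g(1)=0$ and
$$g''=\sum_{n\ge1}n^{-2}2^{-n}\sum_{0<i<2^n}\delta_{i2^{-n}} .$$
Let $\Omega=\{(x,y):0<x<1,\ |y|<-g(x)\}$. The measure $g''$ is singular, so the curvature of $\partial\Omega$ vanishes almost everywhere. The exterior circle condition therefore fails almost everywhere.

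On the other hand, every subinterval of small length $r$ has $g''$-mass $\gtrsim r/\log(1/r)$. At boundary points with $0<x<1$ this gives $t\gtrsim\ell(t)^2/\log(1/\ell(t))$. Hence $a(t)^2\gtrsim(\log(1/t))^{-2/3}$ for small $t$. At the two remaining points, which are corners, $\ell(t)\lesssim t$. So (3) holds everywhere.

### Proof of Corollary 4

Assume that $\int_0^1\omega^{-2}=\infty$. The hypothesis on $\varphi$ is invariant under scaling, so it suffices to show that $\varphi$ is nowhere steep.

Suppose that $\varphi$ is steep at $p$, with affine function $A$. By (6), $\partial\Omega$ is a graph $t=g(\xi)=o(\xi^2)$ near $p$. Along this curve $\varphi-A$ has a minimum at $p$, so $\partial_\xi(\varphi-A)(p)=0$. Concavity of $\omega$ gives $\xi\lesssim\omega(\xi)$ for small $\xi>0$. Therefore, for some $K>0$ and all small $\xi>0$,
$$(\varphi-A)(\xi,g(\xi))\le K\xi\,\omega(\xi).$$

For small dyadic $s$, define $\xi_s$ by $2K\omega(\xi_s)=s$. Then $\xi_s\lesssim s$. Since $\ell$ is bounded, $a(\tau)\gtrsim\tau^{1/3}$, and so $I(s,s^3)\lesssim1$. Taking $q=(\xi_s,g(\xi_s))$ and $\tau=s^3$ in (2), we get
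$$N(s)\gtrsim\frac{s\,\xi_s}{\xi_s^2+s^3}\gtrsim\min\{1,\ \xi_s/s^2\}.$$
Thus $\xi_s/s^2$ is summable over small dyadic $s$. But $\int_{\xi_{s/2}}^{\xi_s}\omega^{-2}\lesssim\xi_s/s^2$. This contradicts the divergence of the integral.

Now assume that the integral converges, and let $p$ be an interior point of a segment in $\partial\Omega$. Take $\varphi=\int_0^{|\xi|}\omega(r)\,dr$, which is the restriction of a convex $C^{1,\omega}$ function.

Here $\ell\asymp1$, so $b(\tau)\asymp\tau^{1/3}$. By (7), $\sup_\tau\tau^{-1}e^{-I(s,\tau)}\lesssim s^{-3}$. For $\kappa\varphi$ and $A=0$ we obtain
$$\sum_{s\in2^{\mathbb Z}}N(s)\lesssim\int_0^R\sum_{s\in2^{\mathbb Z}}s^{-3}(s-\kappa\omega(r))_+\,dr\lesssim\kappa^{-2}\int_0^R\frac{dr}{\omega(r)^2}<\infty .$$
So every positive multiple of $\varphi$ is steep at $p$. ∎

### Proof of Corollary 5

Let $\partial\Omega$ be a convex $C^2$ curve with positive curvature except at one point $p$, near which it is given by
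$$t=\xi^2/\log^3(1/|\xi|).$$
Let $\varphi=|\xi|$. At every boundary point other than $p$ we have $\ell(t)\asymp\sqrt t$, so $b=\infty$ and no function is steep there.

At $p$, take $T<1$ small. Then $a(t)\asymp1/\log(1/t)$ and $b(t)^2\asymp1/\log(1/t)$. Hence there are $c,c'>0$ such that
$$e^{-I(s,\tau)}\le\tau^{cs}\quad(s\ge1),\qquad e^{-I(s,\tau)}\ge\tau^{c's}\quad(s>0).$$

Let $\kappa\ge\max\{1,1/c\}$, and test $\kappa\varphi$ with $A=0$. Then $N(s)=0$ for $s\le\kappa$, and $N(s)\le sRT^{cs-1}$ for $s>\kappa$. So $\kappa\varphi$ is steep at $p$, and $\Lambda>0$.

Next fix a dyadic $s$ with $c's<1/2$, and let $0<\kappa<s$. Test $\kappa\varphi$ with any affine function $A=A_1\xi+A_2t$. Let $q\to p$ along the side where $A_1\xi\ge0$, and take $\tau=t(q)$. Since $|\xi(q)|/\sqrt{t(q)}\to\infty$, the numerator in (2) eventually exceeds $\sqrt\tau$. Thus
$$N(s)\ge\tfrac12\tau^{c's-1/2}\to\infty .$$
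So $\kappa\varphi$ is nowhere steep for $\kappa<s$, and $\Lambda<\infty$. Theorem 1 gives $0<k_*<\infty$. ∎

### Proof of Corollary 6

The hypothesis is preserved by scaling $\varphi$ and by adding affine functions. So it suffices to exclude steepness of $\varphi$ at a point $p$ with $A=0$.

In that case $\varphi\ge0$, and $\bar\varphi(0,t)\lesssim t$ by convexity. Let $q$ be an endpoint of the horizontal chord through $(0,t)$ with $|\xi(q)|=\ell(t)$. When $(0,t)$ is written as a convex combination of the two endpoints, $q$ has weight at least $1/2$. By Lemma 7 and (6), there is $K'>0$ such that, for small $t$,
$$\varphi(q)\le2\hat\varphi(0,t)\le2\bar\varphi(0,t)+2K|w(0,t)|\le K'a(t)\ell(t).$$
Take $\tau=t$ and a dyadic $s\in[2K'a(t),4K'a(t)]$. Then
$$N(s)\ge\frac{K'e^{-4K'}}2\cdot\frac{a(t)\ell(t)}t\to\infty\qquad(t\to0),$$
which contradicts (2). ∎

In Labourie's case, $\varphi$ is continuous and equivariant under an affine action whose linear part acts cocompactly on $\Omega$ (see [NS1, Introduction] and [NS2]). The function $(\hat\varphi-\bar\varphi)/|w|$ is then continuous and invariant on $\Omega$, hence bounded. So Corollary 6 applies.
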